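\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=1.15in]{geometry}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\df}{\textbf}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Finite Dependence, Finite Alphabets and Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, on every nonamenable Cayley graph, an invariant $1$-dependent process with finitely many values that is not a finitary factor of any i.i.d.\ process. Together with a theorem of Spinka, this shows that a finitely generated group is amenable exactly when all of its finite-valued invariant finitely dependent processes have finitary codings. On every regular tree of degree at least three we obtain a finitely dependent example that is invariant under all automorphisms, and that may be taken to be a proper coloring. The main step is a method for forbidding infinitely many large patterns while keeping the alphabet and the range of dependence fixed.
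\end{abstract}

\maketitle

\section{Introduction}

A random labeling of a graph is finitely dependent if its restrictions to any two sets of vertices are independent once the sets are more than a fixed distance apart. The basic question about such processes is whether they can always be computed locally from independent randomness. Ibragimov and Linnik asked in 1965 whether, on $\Z$, a window of bounded size suffices, that is, whether every stationary finitely dependent process is a block factor. It does not \cite{BGM}, and Holroyd and Liggett \cite{HL} found counterexamples among proper colorings.

Attention then turned to windows of finite but random size. Holroyd \cite{H} showed that these suffice for the $1$-dependent $4$-coloring of \cite{HL}. Holroyd, Hutchcroft and Levy \cite{HHL} used Mallows permutations to build finitely dependent colorings for which the window size has an exponential tail. Finally Spinka \cite{Sp}, extending a result stated for $\Z$ by Smorodinsky \cite{Sm}, proved that finite windows suffice for \emph{every} invariant finitely dependent process with countably many values on a transitive \emph{amenable} graph. He left the nonamenable case open. There too, the finitely dependent colorings of Tim\'ar \cite[Theorem 1]{T} are computed with finite windows. We show that the general statement is nevertheless false on every nonamenable group, even for finite alphabets.

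Here are the definitions. Let $\Gamma$ be a group with a finite symmetric generating set. Its Cayley graph joins $v$ to $vs$ for each generator $s$. A process $X=(X_v)_{v\in\Gamma}$ is \df{invariant} if its law is preserved by left translations. It is \df{$k$-dependent} if $X|_H$ and $X|_{H'}$ are independent whenever $H$ and $H'$ are at distance greater than $k$. Let $\omega=(\omega_v)_{v\in\Gamma}$ be iid uniform on $[0,1]$. A \df{factor} of $\omega$ is a process $F(\omega)$ with $F$ measurable and equivariant. The factor is \df{finitary} if almost surely there is an $R<\infty$ such that the conditional law of $F(\omega)_1$, given $\omega$ on the ball of radius $R$ about the identity $1$, is a point mass. We call $X$ \df{ffiid} if it has the law of a finitary factor of $\omega$. This covers the usual definitions, with any standard iid source and no restriction on the tail of $R$.

\begin{thm}\label{main}
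Every Cayley graph of a finitely generated nonamenable group carries an invariant $1$-dependent process that takes finitely many values and is not ffiid.
\end{thm}

\begin{cor}\label{cor:char}
For a finitely generated group with a given Cayley graph, the following are equivalent:
\begin{enumerate}[(i)]
\item the group is amenable;
\item every finite-valued invariant finitely dependent process is ffiid;
\item every finite-valued invariant $1$-dependent process is ffiid.
\end{enumerate}
\end{cor}

Theorem \ref{main} applies in particular to free groups, so the obstruction does not come from cycles in the graph. On trees we can also have full symmetry.

\begin{thm}\label{thm:tree}
For each $d\geq3$ there is a finite-valued finitely dependent process on the $d$-regular tree that is invariant under all automorphisms and is not ffiid.
\end{thm}

Here we regard the tree as the Cayley graph of the free product of $d$ groups of order two. The theorem excludes finitary codings that commute with this group, and hence also those that commute with all automorphisms.

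\begin{cor}\label{cor:col}
Every nonamenable Cayley graph has an invariant finitely dependent proper coloring, with finitely many colors, that is not ffiid. On a regular tree of degree at least three it can be chosen invariant under all automorphisms.
\end{cor}

The best known obstruction to finitary coding is a failure of exponential large deviation bounds, as for the low-temperature Ising model \cite{BS}. It is not available here, since finitely dependent processes satisfy such bounds. Mester \cite{M} constructed a non-finitary factor of iid on the $3$-regular tree, but it has a continuum of values and is not finitely dependent. Ray and Spinka \cite{RS} gave other characterizations of amenability that involve finitary codings. Lyons \cite{L} asked whether invariant finitely dependent processes on trees are factors of iid in the general, non-finitary sense; our results do not bear on that question.

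\subsubsection*{Outline of proof}
A finitary coding, stopped at a large radius, is a block factor that is undefined on a sparse set of vertices. On an amenable graph this sparse set can cut the graph into finite pieces, and that is how Spinka's coding works. On a nonamenable graph it cannot, as has been known since the work of H\"aggstr\"om \cite{Ha} and of Benjamini, Lyons, Peres and Schramm \cite{BLPS}. We use a stronger fact: the stopped coding is defined on a set in which every vertex keeps nine tenths of its neighborhood, suitably weighted. So a finite amount of information about the coding, which we call a \emph{template}, already forces arbitrarily large thick patterns to appear. There are only countably many templates. We pick one forced pattern for each, and build a finitely dependent process in which none of these patterns appears.

The last step is the difficult one. The chosen patterns look typical at all small scales. Since the alphabet is finite, infinitely many of them compete for the same local randomness. Moreover, two halves of a forbidden pattern must become exactly independent when a strip of fixed width between them is hidden.

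Our process has an iid letter and a random set of \emph{slots} at each vertex. Given the letters, we prescribe the probability that any given finite set of slots is present. The prescription involves random explorations that move only through present slots, so finite dependence is automatic. It remains to show that inclusion--exclusion yields nonnegative probabilities. This way of defining a measure goes back to Shearer \cite{Sh}, and our positivity criterion is proved by an induction of the kind used for lattice gases by Dobrushin \cite{D}; see Scott and Sokal \cite{SS}.

To meet the criterion we combine two explorations for each pattern. The first is a branching random walk. It can follow essentially only one pattern through any vertex, because two thick patterns through that vertex must overlap and disagree. This exclusivity is lost near the outer boundary of a pattern. The second exploration is a single walk that is killed quickly. It dominates when the pattern is almost complete, and its effect remains bounded however many patterns are involved.

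\subsubsection*{Outline of the paper}
Section \ref{sec:back} fixes constants and terminology. Section \ref{sec:fd} constructs a finitely dependent process avoiding a given family of patterns, subject to an inequality proved in Section \ref{sec:pos}. Section \ref{sec:fin} finds a family that finitary factors cannot avoid. Theorem \ref{main} is deduced in Section \ref{sec:main}, and trees are treated in Section \ref{sec:tree}. Section \ref{sec:open} lists open problems.

\section{Walks, Slots, and Patterns}\label{sec:back}

Throughout, $\Gamma$ is nonamenable with a fixed Cayley graph, $\Lambda_R$ is the ball of radius $R$ about $1$, and $[n]=\{1,\dots,n\}$. We use the absolute constants
\[
K=2000,\qquad p=\frac{e^{-2K}}{2K+1},\qquad L=\lceil 10/p\rceil,\qquad \theta=\frac1{100L}.
\]

By Kesten's theorem \cite{K}, the random walk with steps uniform on $\Lambda_1$ has norm $\rho_0<1$ on $\ell^2(\Gamma)$. For an integer $m$, let $\pi$ be the law of a product of $m$ such steps, and let $\pi_h$ be the $h$-th convolution power of $\pi$. Put
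\[
B=\Lambda_m,\qquad \Delta=|B|,\qquad \rho=\rho_0^m,\qquad \Pi f(v)=\sum_{s\in B}\pi(s)f(vs).
\]
Then $\pi$ is symmetric and $\pi_h(g)\le\rho^h$ for all $g$. Let $a$ be the least integer with
\[
\ve:=(2/3)^a\le 1/(10\Delta^4).
\]
Since $a=O(m)$, we can fix $m$ so that
\begin{equation}\label{eq:m}
4(a+1)^2\rho^{1/2}/\theta\le 1/4.
\end{equation}
In particular $\rho\le1/100$. Let $q=\lceil(2e\Delta)^2\rceil$, and fix $r_0\ge1$ with
\begin{equation}\label{eq:r0}
\sum_{r\ge r_0}\Delta^{8r}2^{-2^r}\le 1/100.
\end{equation}
A subset of $\Gamma$ is \df{linked} if it is connected when vertices at distance at most $m$ are joined. By the standard bound, at most $(e\Delta)^n$ linked sets of size $n$ contain a given vertex.

A \df{slot} is an element of $\Gamma\times[L]$; the slot $(v,i)$ is \df{at} $v$. A \df{configuration} is a pair $(x,S)$, where $x\in[q]^\Gamma$ assigns \df{letters} to the vertices and $S$ is a set of slots. Writing $S_v=\{i:(v,i)\in S\}$, we view it as a labeling of $\Gamma$ by the finite alphabet $\cA=[q]\times2^{[L]}$. A random configuration is \df{ample} if it is invariant, its letters are iid uniform, and $\P(S_1=\emptyset)\le1/100$.

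A \df{pattern of rank $r$} is a triple $(D,\xi,\varsigma)$, where $\xi\colon D\to[q]$ and $\varsigma\colon D\to[L]$, and the domain $D$ is \df{thick} in the sense that
\[
1\in D\subseteq B^{4r},\qquad \Pi\one_D\ge 9/10\ \text{ on }D\cap B^{4r-1}.
\]
A \df{family} consists of one pattern $P_r$ of each rank $r\ge r_0$. A \df{placement} is a pair $\alpha=(r,o)$, consisting of a rank $r=r_\alpha$ and a \df{root} $o\in\Gamma$. If $P_r=(D,\xi,\varsigma)$, we put
\[
D_\alpha=oD,\qquad \xi_\alpha(v)=\xi(o^{-1}v),\qquad \sigma_\alpha(v)=\bigl(v,\varsigma(o^{-1}v)\bigr)\qquad(v\in D_\alpha).
\]
The placement \df{occurs} in $(x,S)$ if $x_v=\xi_\alpha(v)$ and $\sigma_\alpha(v)\in S$ for all $v\in D_\alpha$. The family is \df{separated} if, for any distinct placements $\alpha,\beta$ with $r_\alpha\le r_\beta$, the set
\[
\{v\in D_\alpha\cap D_\beta:\xi_\alpha(v)=\xi_\beta(v)\}
\]
has no linked subset of size $2^{r_\alpha}$.

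\section{Finite dependence}\label{sec:fd}

This section and the next are devoted to the following result.

\begin{prop}\label{prop:avoid}
For every separated family there is an $m$-dependent ample configuration in which almost surely no placement occurs.
\end{prop}

Fix a separated family and an arbitrary $x\in[q]^\Gamma$. For a placement $\alpha=(r,o)$ write
\[
n=4r,\qquad \lambda_\alpha=2^{-n},\qquad M_\alpha=\{v\in D_\alpha:x_v=\xi_\alpha(v)\}.
\]
An \df{$\alpha$-step} from $v$ moves to $vs$, where $s$ has law $\pi$ conditioned on $vs\in D_\alpha$. By thickness, a walk from $o$ can take $n$ such steps, and each transition probability is at most $10/9$ times that of the $\pi$-walk. We attach two random explorations to $\alpha$.
\begin{itemize}
\item The \df{branching test} starts with one individual at $o$, in generation $0$. Each individual of generation less than $n$ has $a+1$ children, positioned by independent $\alpha$-steps from their parent.
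\item The \df{linear test} is a walk from $o$ with at most $n$ $\alpha$-steps. Before each step it is killed with probability $1-\theta$.
\end{itemize}
Given a finite set $S$ of slots, a vertex $v\in D_\alpha$ is \df{accepted} if $v\in M_\alpha$ and $\sigma_\alpha(v)\in S$. A test \df{fails} if it visits a vertex that is not accepted. Let $y_\alpha(S)$ and $z_\alpha(S)$ be the failure probabilities of the branching and linear tests respectively, and define
\begin{equation}\label{eq:w}
f_\alpha(S)=\frac{y_\alpha(S)^2+\lambda_\alpha z_\alpha(S)}{1+\lambda_\alpha},\qquad w_x(S)=\prod_\alpha f_\alpha(S).
\end{equation}
Each $f_\alpha$ is a decreasing function of $S$ with values in $[0,1]$, and equals $1$ unless $\sigma_\alpha(o)\in S$. The weight $w_x(S)$ depends only on the letters at vertices where $S$ has a slot. It is unchanged when $x$ and $S$ are translated together.

\begin{lemma}\label{lem:w}
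The weights have the following properties.
\begin{enumerate}[(i)]
\item If the vertices of $S$ are at distance greater than $m$ from those of $S'$, then $w_x(S\cup S')=w_x(S)w_x(S')$.
\item If a placement occurs in $(x,S)$, then $w_x(S)=0$.
\item If all slots of $S$ are at one vertex, then $w_x(S)=\prod_{u\in S}w_x(\{u\})$. Moreover $w_x(\{u\})\ge1/2$ for every slot $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A test visits a linked set containing its root. So in (i) each $f_\alpha$ depends only on whichever of $S,S'$ has a slot at the root. In (ii), neither test of the occurring placement can fail. In (iii), each factor depends on just one slot at the vertex in question. If the branching test does not fail for $\{u\}$, then a given individual of generation $n$ is at the root, which has probability at most $(10\rho/9)^n\le2^{-n}$. Hence $w_x(\{u\})\ge1-3\sum_{r\ge1}2^{-4r}\ge1/2$.
\end{proof}

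The next statement is proved in Section \ref{sec:pos}.

\begin{prop}\label{prop:pos}
For every $x$, and all disjoint finite sets of slots $S$ and $Z$,
\[
\sum_{T\subseteq Z}(-p)^{|T|}w_x(S\cup T)\ge0.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:avoid}]
For a finite set $W$ of slots, give each $S\subseteq W$ the mass $p^{|S|}\sum_{T\subseteq W\setminus S}(-p)^{|T|}w_x(S\cup T)$, which is nonnegative. By M\"obius inversion the supersets of $T$ have total mass $p^{|T|}w_x(T)$. As $w_x(\emptyset)=1$, these are consistent probability measures. They define a random set $S$ of slots with
\[
\P(T\subseteq S\mid x)=p^{|T|}w_x(T)\qquad\text{for all finite }T.
\]
Now take $x$ to be iid uniform. Then $(x,S)$ is invariant. For finite $H\subseteq\Gamma$, $x'\in[q]^\Gamma$ and $T\subseteq H\times[L]$,
\[
\P(x|_H=x'|_H,\ T\subseteq S)=q^{-|H|}p^{|T|}w_{x'}(T).
\]
These probabilities determine the law on $H$, so Lemma \ref{lem:w}(i) gives $m$-dependence. By part (ii), each placement occurs with probability zero. By part (iii), the slots at $1$ are conditionally independent given $x$, and $\P(S_1=\emptyset)\le(1-p/2)^L\le e^{-5}<1/100$.
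\end{proof}

\section{Positivity}\label{sec:pos}

We now prove Proposition \ref{prop:pos}. We first give a general criterion, and then the two estimates needed to apply it.

Let $Z$ be a finite set. Every real function $g$ on the subsets of $Z$ has a unique expansion $g(T)=\sum_{A\subseteq T}\widehat g(A)$. For $u\in Z$ put
\[
\|g\|=\sum_A|\widehat g(A)|,\qquad \|g\|_u=\sum_{A\ni u}|\widehat g(A)|.
\]
Multiplying expansions shows that
\begin{equation}\label{eq:leib}
\|gg'\|\le\|g\|\,\|g'\|,\qquad \|gg'\|_u\le\|g\|_u\|g'\|+\|g\|\,\|g'\|_u .
\end{equation}
Replacing $g(T)$ by $g(T\setminus\{t\})$ or by $g(T\cup\{t\})$ increases neither $\|g\|$ nor $\|g\|_u$.

\begin{lemma}\label{lem:crit}
Let $(g_i)_{i\in I}$ be finitely many functions with $g_i(\emptyset)=1$ and $\|g_i-1\|\le K$. Suppose that $\sum_i\|g_i\|_u\le K$ for every $u\in Z$. Then
\[
\sum_{T\subseteq Z}(-p)^{|T|}\prod_{i\in I}g_i(T)>0.
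\]
\end{lemma}

\begin{proof}
For $A\subseteq U\subseteq Z$ and $J\subseteq I$, let
\[
\Xi_U(A,J)=\sum_{A\subseteq T\subseteq U}(-p)^{|T|}\prod_{i\in J}g_i(T).
\]
With $c=1/(2K)$, we prove by induction on $|U|$ that for all $A$ and $J$,
\begin{equation}\label{eq:ind}
\Xi_U(\emptyset,J)>0,\qquad |\Xi_U(A,J)|\le c^{|A|}\,\Xi_U(\emptyset,J).
\end{equation}
This is trivial for $U=\emptyset$. Whenever it holds for $U$, we have for $i\notin J$ that
\begin{equation}\label{eq:half}
\Xi_U(\emptyset,J\cup\{i\})=\Xi_U(\emptyset,J)+\sum_{\emptyset\ne A\subseteq U}\widehat g_i(A)\,\Xi_U(A,J)\ge\tfrac12\,\Xi_U(\emptyset,J).
\end{equation}

For the inductive step let $u\in A\subseteq U$ and $V=U\setminus\{u\}$. For $T\subseteq V$ write $g_i(T\cup\{u\})=g_i(T)+k_i(T)$, so that $\|k_i\|\le\|g_i\|_u$. Then
\[
\Xi_U(A,J)=-p\sum_{J'\subseteq J}\ \sum_{A\setminus\{u\}\subseteq T\subseteq V}(-p)^{|T|}\prod_{i\in J'}k_i(T)\prod_{i\in J\setminus J'}g_i(T).
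\]
Expand $\prod_{J'}k_i$, and apply \eqref{eq:ind} and \eqref{eq:half} for $V$. This gives
\[
|\Xi_U(A,J)|\le p\,c^{|A|-1}\prod_{i\in J}\bigl(1+2\|k_i\|\bigr)\,\Xi_V(\emptyset,J)\le\frac{c^{|A|-1}}{2K+1}\,\Xi_V(\emptyset,J).
\]
The case $A=\{u\}$ yields $\Xi_U(\emptyset,J)=\Xi_V(\emptyset,J)+\Xi_U(\{u\},J)\ge\frac{2K}{2K+1}\Xi_V(\emptyset,J)$. The last two inequalities give \eqref{eq:ind} for $U$.
\end{proof}

The next lemma says that, whatever the letters $x$ are, few branching tests can follow them from a given vertex. Define functions on $\Gamma$ by
\[
\varphi^0_\alpha=\one_{M_\alpha},\qquad \varphi_\alpha^{h+1}=\one_{M_\alpha}\cdot\min\bigl(1,\tfrac{10}9\Pi\varphi_\alpha^h\bigr)^a .
\]
They decrease with $h$. Consider an individual of the branching test that is at $v$ and has generation at most $n-h$. By induction on $h$, the probability that it and its descendants in the next $h$ generations all lie in $M_\alpha$ is at most $\varphi_\alpha^h(v)$. Since the exponent is $a$ rather than $a+1$, the bound still holds if we ignore one specified child and that child's descendants.

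\begin{lemma}[Exclusivity]\label{lem:excl}
For every $v\in\Gamma$ we have $\sum_\alpha\varphi_\alpha^{2r_\alpha}(v)\le3$.
\end{lemma}

\begin{proof}
Take distinct placements with $r_\alpha\le r_\beta$, and let $U_h=\{\min(\varphi_\alpha^h,\varphi_\beta^h)>\ve\}$. These sets decrease from $U_0=M_\alpha\cap M_\beta$. If $v\in U_{h+1}$, then $\Pi\varphi_\alpha^h(v)$ and $\Pi\varphi_\beta^h(v)$ both exceed $3/5$. Since $\varphi_\alpha^h+\varphi_\beta^h\le1+\ve+\one_{U_h}$, we get $\Pi\one_{U_h}(v)\ge1/10$. Thus the $\pi$-walk from any $v\in U_h$ stays in $U_0$ for $h$ steps with probability at least $10^{-h}$. Its endpoint takes each value with probability at most $\rho^h$. So $v$ lies in a linked subset of $U_0$ of size at least $(10\rho)^{-h}\ge2^h$. But $\xi_\alpha=\xi_\beta$ on $U_0$, so separation forces
\begin{equation}\label{eq:empty}
U_{r_\alpha}=\emptyset.
\end{equation}

Fix a bound $r_*$ on the ranks, and for $j\ge0$ let
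\[
\Sigma_j=\sup_v\sum_{\alpha:\ j\le r_\alpha\le r_*}\varphi_\alpha^{2r_\alpha-j}(v).
\]
For a given $v$, the terms with $r_\alpha=j$ contribute at most $\Delta^{4j}$. By \eqref{eq:empty}, at most one of the other terms exceeds $\ve$. Each remaining term is at most
\[
(2/3)^{a-1}\cdot\tfrac{10}9\,\Pi\varphi_\alpha^{2r_\alpha-j-1}(v)=\tfrac53\ve\,\Pi\varphi_\alpha^{2r_\alpha-j-1}(v).
\]
Therefore $\Sigma_j\le2\Delta^{4j}+\Sigma_{j+1}/(6\Delta^4)$. As $\Sigma_j=0$ for $j>r_*$, we obtain $\Sigma_0\le2\sum_j6^{-j}\le3$. Now let $r_*\to\infty$.
\end{proof}

Fix a finite set $S$ of slots, and abbreviate $y_\alpha=y_\alpha(S)$ and $z_\alpha=z_\alpha(S)$. Let $\cT_\alpha$ be the set of vertices visited by the branching test. For a slot $u\notin S$ define
\[
\mu_\alpha(u)=\P\bigl(\cT_\alpha\subseteq M_\alpha,\ u\in\sigma_\alpha(\cT_\alpha)\bigr),\qquad
\ell_\alpha(u)=\frac{4y_\alpha\,\mu_\alpha(u)}{y_\alpha^2+\lambda_\alpha z_\alpha},
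\]
with $\ell_\alpha(u)=0$ if $y_\alpha=0$.

\begin{lemma}\label{lem:load}
For every slot $u\notin S$ we have $\sum_\alpha\ell_\alpha(u)\le16$.
\end{lemma}

\begin{proof}
Let $u$ be at $v$. Only placements with $\sigma_\alpha(v)=u$ and $y_\alpha>0$ contribute. Fix one, of rank $r$, and note that $v$ is not accepted.

The probability that $h$ successive $\alpha$-steps from the root end at a vertex that is not accepted is at most $\theta^{-h}z_\alpha$. Summing over the individuals of the branching test gives $y_\alpha\le2((a+1)/\theta)^nz_\alpha$. Hence
\begin{equation}\label{eq:two}
\frac{y_\alpha}{y_\alpha^2+\lambda_\alpha z_\alpha}\le\min\Bigl\{\frac1{y_\alpha},\ 2\Bigl(\frac{2(a+1)}\theta\Bigr)^n\Bigr\}.
\end{equation}

We split the event defining $\mu_\alpha(u)$ according to when $v$ is visited. A visit in generation at most $2r$ has probability at most $y_\alpha$. Given the first individual to make such a visit, its descendants all lie in $M_\alpha$ with probability at most $\varphi_\alpha^{2r}(v)$, where we include the individual itself.

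Next consider a given individual of generation $2r+h$, with $1\le h\le2r$. The probability that it is at $v$ while its ancestor of generation $2r$ is at $v'$ is at most $2^n\rho^{2r}\pi_h(v^{-1}v')$. Given its ancestral line, we bound the probability that $\cT_\alpha\subseteq M_\alpha$ by $\varphi_\alpha^{2r}(v')$, using the other $a$ children of that ancestor. Each generation has at most $(a+1)^n$ individuals. Altogether,
\[
\mu_\alpha(u)\le y_\alpha\,\varphi_\alpha^{2r}(v)+\bigl(2(a+1)\rho^{1/2}\bigr)^n\sum_{h=1}^{2r}\Pi^h\varphi_\alpha^{2r}(v).
\]
Use the first bound of \eqref{eq:two} on the first term and the second bound on the second. By \eqref{eq:m},
\[
\tfrac14\ell_\alpha(u)\le\varphi_\alpha^{2r}(v)+2\cdot4^{-4r}\sum_{h=1}^{2r}\Pi^h\varphi_\alpha^{2r}(v).
\]
By Lemma \ref{lem:excl}, the sum over $\alpha$ is at most $3+\sum_{r\ge1}12r\,4^{-4r}\le4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
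It suffices to treat the product \eqref{eq:w} over an arbitrary finite set of placements, and then pass to the limit. If some $f_\alpha(S)$ vanishes, then so does every term. Otherwise all $y_\alpha$ and $z_\alpha$ are positive, because the two tests can visit the same vertices. For $T\subseteq Z$ we then have
\[
\frac{f_\alpha(S\cup T)}{f_\alpha(S)}=\eta E(T)+(1-\eta)\frac{z_\alpha(S\cup T)}{z_\alpha},
\]
where
\[
\eta=\frac{y_\alpha^2}{y_\alpha^2+\lambda_\alpha z_\alpha},\qquad E(T)=\Bigl(\frac{y_\alpha(S\cup T)}{y_\alpha}\Bigr)^2 .
\]
We will express the product of these ratios as an average of products covered by Lemma \ref{lem:crit}. Write $\one_t(T)=\one[t\in T]$. For slots $t$ at $v$ and $u$ at $v'$, put
\[
\gamma(t,u)=\sum_{h\ge1}(2\theta)^h\pi_h(v^{-1}v'),\qquad\text{so that}\qquad\sum_t\gamma(t,u)\le4L\theta\le1.
\]

\emph{The branching test.} We have
\[
y_\alpha(S\cup T)=y_\alpha-\sum_{\emptyset\ne A\subseteq T}\P\bigl(\cT_\alpha\subseteq M_\alpha,\ \sigma_\alpha(\cT_\alpha)\setminus S=A\bigr).
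\]
The probabilities here sum to at most $y_\alpha$, and those with $A\ni u$ sum to at most $\mu_\alpha(u)$. By \eqref{eq:leib},
\begin{equation}\label{eq:E}
E(\emptyset)=1,\qquad\|E-1\|\le3,\qquad\eta\|E\|_u\le\ell_\alpha(u).
\end{equation}

\emph{The linear test.} The ratio $z_\alpha(S\cup T)/z_\alpha$ is the probability of failing for $S\cup T$, given failure for $S$. Condition further on the walk up to its first vertex $v$ that is not accepted for $S$. This writes the ratio as a convex combination of functions $F(T)$. If $v\notin M_\alpha$ or $\sigma_\alpha(v)\notin Z$, then $F=1$. Otherwise, with $t=\sigma_\alpha(v)$,
\begin{equation}\label{eq:F}
F=1-\one_t+\one_tC.
\end{equation}
Here $C(T)$ is the probability that the walk takes another step and later visits a vertex not accepted for $S\cup T\cup\{t\}$. Expanding as above shows that $\|C\|\le2\theta$. It also shows that $\|C\|_u$ is at most the probability of a later visit to the vertex of $u$, and so at most $\gamma(t,u)$.

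\emph{Combining the tests.} We claim that $f_\alpha(S\cup\cdot)/f_\alpha(S)$ is a convex combination of products $H_\alpha Q_\alpha$ in which
\begin{equation}\label{eq:H}
H_\alpha(\emptyset)=1,\qquad\|H_\alpha-1\|\le3,\qquad\|H_\alpha\|_u\le100\,\ell_\alpha(u),
\end{equation}
and either $Q_\alpha=1$ or, for some $t\in Z$,
\begin{equation}\label{eq:Q}
Q_\alpha=1-\one_t+\one_tC_\alpha,\qquad\|C_\alpha\|\le\tfrac12,\qquad\|C_\alpha\|_u\le3\ell_\alpha(u)+2\gamma(t,u).
\end{equation}
If $\eta\ge1/100$, use the products $E\cdot1$ and $1\cdot F$. Suppose that $\eta<1/100$. We show that each function $\eta E+(1-\eta)F$ is itself such a product. When $F=1$, it satisfies \eqref{eq:H} and we take $Q_\alpha=1$. When $F$ is as in \eqref{eq:F}, take
\[
H_\alpha(T)=1-\eta+\eta E(T\setminus\{t\}),\qquad
C_\alpha(T)=\frac{\eta E(T\cup\{t\})+(1-\eta)C(T)}{H_\alpha(T)} .
\]
By \eqref{eq:E}, $\|H_\alpha-1\|\le3/100$ and $\|H_\alpha\|_u\le\ell_\alpha(u)$. The geometric series and \eqref{eq:leib} give $\|1/H_\alpha\|\le2$ and $\|1/H_\alpha\|_u\le4\ell_\alpha(u)$. The numerator $N$ of $C_\alpha$ has $\|N\|\le4\eta+2\theta\le6/100$ and $\|N\|_u\le\ell_\alpha(u)+\gamma(t,u)$. Now \eqref{eq:leib} gives \eqref{eq:Q}, and the claim follows.

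\emph{Combining the placements.} Choose one such product for each $\alpha$. Suppose that the slot $t$ appears in \eqref{eq:Q} for exactly $j\ge1$ placements. The product of their functions $Q_\alpha$ is
\[
Q^t=1-\one_t+\one_t\prod C_\alpha .
\]
Thus $Q^t(\emptyset)=1$ and $\|Q^t\|_t\le\|Q^t-1\|\le3/2$. For $u\ne t$, since $j2^{1-j}\le1$,
\[
\|Q^t\|_u\le2^{1-j}\sum\|C_\alpha\|_u\le3\sum\ell_\alpha(u)+2\gamma(t,u),
\]
where the product and the sums run over those $j$ placements. Lemma \ref{lem:load} now gives
\[
\sum_\alpha\|H_\alpha\|_u+\sum_t\|Q^t\|_u\le1600+\tfrac32+48+2\le K .
\]
So Lemma \ref{lem:crit} applies to the functions $H_\alpha$ and $Q^t$. Averaging over the choices completes the proof.
\end{proof}

\section{Finitary factors}\label{sec:fin}

In this section we choose the patterns to be forbidden.

\begin{prop}\label{prop:force}
There is a separated family such that, in every ample ffiid configuration, some placement occurs with positive probability.
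\end{prop}

A \df{template} $\tau$ over a finite alphabet $\cA$ consists of integers $R\geq 0$ and $N\geq 1$ and a map $\chi\colon[N]^{\Lambda_R}\to\cA\cup\{*\}$. For $b\in[N]^\Gamma$ put $\tau(b)_v=\chi((b_{vg})_{g\in\Lambda_R})$. We think of $*$ as `undefined'. There are countably many templates. Let $\omega^N_v=\lceil N\omega_v\rceil$.

\begin{lemma}\label{lem:temp}
Let $X=F(\omega)$ be a finitary factor with values in a finite set $\cA$, and let $\delta>0$. There is a template $\tau$ such that:
\begin{enumerate}[(i)]
\item $\P\bigl(\tau(\omega^N)_1=X_1\bigr)\ge1-\delta$;
\item for every $b\in[N]^\Gamma$ and every finite set $H$ on which $\tau(b)$ does not take the value $*$, we have $\P\bigl(X|_H=\tau(b)|_H\bigr)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\cA$, let $A_c\subseteq[0,1]^{\Lambda_R}$ be the set of values of $\omega|_{\Lambda_R}$ given which $X_1=c$ almost surely. Choose $R$ so that these disjoint sets have total measure greater than $1-\delta$. Let $A_c^*$ be the set of Lebesgue density points of $A_c$ with respect to cubes.

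Let $U_1,\dots,U_N$ be independent of each other and of $\omega$, with $U_i$ uniform on $((i-1)/N,i/N)$. Define $\chi(b)=c$ if $(U_{b_g})_{g\in\Lambda_R}\in A_c^*$, and $\chi(b)=*$ if there is no such $c$. With probability tending to $1$ as $N\to\infty$, the entries of $b=\omega^N|_{\Lambda_R}$ are distinct. In that case $(U_{b_g})$ is, given $\omega$, uniform on the grid cube containing $\omega|_{\Lambda_R}$. So by the Lebesgue density theorem, (i) holds on average over the $U_i$ when $N$ is large. Fix values of the $U_i$ for which it holds.

For (ii), condition on the event that $|\omega_v-U_{b_v}|<s$ for all $v\in H\Lambda_R$, where $s>0$ is small. For each $v\in H$, the vector $(\omega_{vg})_{g\in\Lambda_R}$ is then uniform on a cube centered at a density point of $A_{\tau(b)_v}$. Hence the conditional probability that $X|_H=\tau(b)|_H$ tends to $1$ as $s\to0$.
\end{proof}

The next lemma uses the following spectral bound; see Lyons and Nazarov \cite[Theorem 2.1 and Corollary 2.2]{LN}. The transition operator has the same spectrum on the mean-zero functions in $L^2([0,1]^\Gamma)$ as on $\ell^2(\Gamma)$. Consequently, if a random set $V\subseteq\Gamma$ is a factor of $\omega$, then
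\begin{equation}\label{eq:var}
\operatorname{Var}\bigl(\Pi\one_V(1)\bigr)\le\rho^2\,\P(1\in V).
\end{equation}

\begin{lemma}\label{lem:core}
Let $\cG\subseteq\Gamma$ be a factor of $\omega$ with $\P(1\notin\cG)\le1/25$. There is a random set $\cC\subseteq\cG$ such that $\P(1\notin\cC)\le1/20$ and $\Pi\one_\cC\ge9/10$ on $\cC$.
\end{lemma}

\begin{proof}
Let $V_0=\Gamma\setminus\cG$ and $V_{i+1}=V_0\cup\{\Pi\one_{V_i}>1/10\}$. These sets increase. If $\P(1\in V_i)\le1/20$, then Chebyshev's inequality and \eqref{eq:var} give
\[
\P(1\in V_{i+1})\le1/25+20\rho^2\le1/20.
\]
Take $\cC=\Gamma\setminus\bigcup_iV_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:force}]
Let $\tau$ be a template over $\cA=[q]\times2^{[L]}$, and let $x$ be a factor of $\omega$ that is iid uniform on $[q]$. Say that $v$ is \df{reproduced} if $\tau(\omega^N)_v=(x_v,I)$ for some nonempty $I\subseteq[L]$. Call $\tau$ \df{admissible} if there is such an $x$ for which $1$ is reproduced with probability at least $98/100$. Admissible templates exist: take $R=0$, $N=q$ and $\chi(i)=(i,[L])$. List them all as $(\tau_r)_{r\ge r_0}$.

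We choose the patterns in order of rank. At rank $r$, take an $x$ witnessing that $\tau_r$ is admissible. Say that $v$ \df{clashes} if, for some placement $\beta$ of rank $r'<r$, it belongs to a linked subset of $D_\beta$ of size $2^{r'}$ on which $x=\xi_\beta$. By \eqref{eq:r0} this has probability at most
\[
\sum_{r'\ge r_0}\Delta^{4r'}(e\Delta/q)^{2^{r'}}\le1/100.
\]
Let $\cG$ be the set of reproduced vertices that do not clash, and let $\cC$ be given by Lemma \ref{lem:core}.

Say that $x$ \df{repeats} if there are distinct $g,g'\in B^{4r}$ and a linked set $H\ni1$ of size $2^r$ such that $x_{gh}=x_{g'h}$ for all $h\in H$. For fixed $g,g',H$, the arrows $gh\to g'h$ form disjoint paths and cycles, with no loops. So these equalities have probability at most $q^{-|H|/2}$. Hence $x$ repeats with probability at most $\Delta^{8r}(e\Delta/\sqrt q)^{2^r}\le1/100$.

Fix an outcome $\omega$ for which $1\in\cC$ and $x$ does not repeat. Let $D=\cC\cap B^{4r}$, which is thick. For $v\in D$ let $\xi(v)=x_v$, and let $\varsigma(v)$ be any element of the second coordinate of $\tau_r(\omega^N)_v$. This defines $P_r$. Separation between $P_r$ and the earlier patterns holds because no vertex of $D$ clashes. Separation between two placements of $P_r$ holds because $x$ does not repeat.

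Now let $X=F(\omega)$ be an ample finitary factor. The template given by Lemma \ref{lem:temp} with $\delta=1/100$ is admissible, as witnessed by the letters of $X$. It is therefore $\tau_r$ for some $r$. We read $P_r$ off $\tau_r(b)$ for a certain $b$, on a finite set where $\tau_r(b)$ is defined. By Lemma \ref{lem:temp}(ii), the placement $(r,1)$ occurs in $X$ with positive probability.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

It remains to combine the two constructions and to reduce the range of dependence to one. The reduction uses additive secret sharing.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{prop:avoid} to the family of Proposition \ref{prop:force}. The result is an invariant $m$-dependent process $X$ with values in $\cA$ that is not ffiid.

Identify $\cA$ with a cyclic group. Given $X$, choose independently for each $v$ a tuple $(J_{v,u})_{u\in vB}$, uniformly among those with sum $X_v$. Put $X'_u=(J_{us,u})_{s\in B}$. Then $X'$ is invariant and finite-valued. Since $X$ is a block factor of $X'$, the process $X'$ is not ffiid.

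For $H\subseteq\Gamma$ let $H^\circ=\{v:vB\subseteq H\}$. The restriction $X'|_H$ consists of the whole tuples of the vertices in $H^\circ$, together with proper parts of other tuples. The entries of the proper parts are iid uniform and independent of the whole tuples. Suppose that $H_1$ and $H_2$ are at distance greater than $1$. Balls are connected, so $(H_1\cup H_2)^\circ=H_1^\circ\cup H_2^\circ$. Also $H_1^\circ$ and $H_2^\circ$ are at distance greater than $m$. Therefore $X'|_{H_1}$ and $X'|_{H_2}$ are independent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
Spinka's theorem \cite[Theorem 1.1]{Sp} states that, on a transitive amenable graph with a transitive group $\Gamma$ of automorphisms, every countably-valued $\Gamma$-invariant finitely dependent process is a finitary $\Gamma$-factor of an iid process. So (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{main}.
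\end{proof}

\section{Regular trees}\label{sec:tree}

Here we prove Theorem \ref{thm:tree} and Corollary \ref{cor:col}. Let $\Gamma$ be the free product of $d\ge3$ groups of order two, with generators indexed by $[d]$, so that its Cayley graph is the $d$-regular tree. To gain symmetry, we replace the Cayley labeling of the edges by a random one.

\begin{lemma}\label{lem:frame}
For every $\delta>0$ there are a finite-valued iid process $\zeta$ on the vertices and a proper partial edge coloring $c$ with colors in $[d]$, such that $c$ is an automorphism-equivariant block factor of $\zeta$ and each edge is uncolored with probability at most $\delta$.
\end{lemma}

\begin{proof}
Every bipartite nonamenable Cayley graph has a perfect matching that is an automorphism-equivariant factor of iid \cite[Theorem 2.4]{LN}. Removing a perfect matching from a regular tree leaves regular trees of degree one less. So we obtain $d-2$ disjoint perfect matchings, which receive the first $d-2$ colors. The other edges form bi-infinite paths. Leave each of them uncolored independently with probability $\delta/2$. Color each resulting finite path alternately with the last two colors, starting from a random end. This is an equivariant factor of uniform vertex labels.

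Let $\zeta_v$ consist of the first $j$ binary digits of the label at $v$. Give an edge color $i$ if, conditionally on $\zeta$ within distance $j$ of it, the coloring above gives it color $i$ with probability greater than $1/2$. Then uncolor any adjacent edges of equal color. By martingale convergence this has the required property for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
For a vertex $v$ and $g\in\Gamma$, let $v*g$ be the end of the path from $v$ whose $c$-colors spell the reduced word $g$, if that path exists. Then $g\mapsto v*g$ identifies a subtree of $\Gamma$ with the component of $v$ in the graph of colored edges. Changing $v$ within the component changes the identification by a left translation. Call $v$ \df{framed} if $v*s$ is defined for all $s\in B$. By Lemma \ref{lem:frame} we may assume that this has probability at least $99/100$. Choose $k$ so that $\zeta$ on $v\Lambda_k$ determines $c$ on the edges of $vB$.

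Given a separated family, place on each colored component an independent copy of the configuration from Proposition \ref{prop:avoid}, restricted by means of this identification. The choice of $v$ does not affect the law. We obtain an automorphism-invariant process $X=(\zeta,x,S)$. Its letters are iid uniform and independent of $\zeta$, and $\P(S_1=\emptyset)\le1/100$.

Split any finite set of vertices into classes, joining two of its vertices when there is a colored path of length at most $m$ between them. Given $\zeta$, the restrictions of $(x,S)$ to these classes are independent, and their laws are determined by $\zeta$ within distance $k$ of the set. Hence $X$ is $(2k+m)$-dependent.

We choose the family as in the proof of Proposition \ref{prop:force}, with the following changes. Templates are over the alphabet of $X$. A witness is a $\Gamma$-equivariant factor $(\zeta,x)$ of $\omega$ with the product law just described. A vertex $v$ is reproduced if $\tau(\omega^N)$ is defined and has first coordinate $\zeta$ throughout $v\Lambda_k$, and has letter $x_v$ and a nonempty set of slots at $v$. A vertex $v$ clashes if $1$ clashes for the partial labeling $g\mapsto x_{v*g}$. Repetition refers to the partial labeling $g\mapsto x_{1*g}$. Conditioning on $\zeta$ shows that the bounds on clashing and repeating are unchanged.

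Let $\cG$ be the set of framed, reproduced vertices that do not clash. Then $\P(1\notin\cG)\le1/25$, so Lemma \ref{lem:core} applies. Fix an outcome with $1\in\cC$ and no repetition. Let $D$ be the linked component of $1$ in
\[
\{g\in B^{4r}: 1*g\text{ is defined and lies in }\cC\}.
\]
If $v=1*g$ is framed, then $s\mapsto v*s=1*(gs)$ maps $B$ isometrically onto $vB$. Since $\pi(s)$ depends only on the length of $s$, the set $D$ is thick. Define $\xi(g)$ and $\varsigma(g)$ from the value of $\tau_r(\omega^N)$ at $1*g$. The resulting family is separated, as before.

Suppose that the process $X$ built from this family is ffiid. Lemma \ref{lem:temp} with $\delta=1/(100|\Lambda_k|)$ gives an admissible template, say $\tau_r$. With positive probability, $X$ agrees with the labeling used to define $P_r$ on all the balls $(1*g)\Lambda_k$ with $g\in D$. On this event the edge colors of $X$ agree with those of the fixed outcome on all the balls $(1*g)B$. As $D$ is linked, each $1*g$ is then the same vertex in both. So $P_r$ occurs in the copy placed on the colored component of $1$. This contradicts Proposition \ref{prop:avoid}.
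\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:col}]
By \cite[Theorem 1]{T}, every graph of bounded degree has a $4$-dependent proper coloring with finitely many colors that is an automorphism-equivariant factor of iid. Pair it with an independent copy of the process from Theorem \ref{main} or Theorem \ref{thm:tree}. The pair is a finitely dependent proper coloring. It is not ffiid, because its second coordinate is not.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}[(i)]
\item Our alphabets are finite but very large. Is there a two-valued invariant $1$-dependent process on a regular tree that is not ffiid?
\item Does every nonamenable transitive graph carry a finite-valued finitely dependent process that is invariant under all automorphisms and has no equivariant finitary coding?
\item Our proof enumerates all templates. Is there a finite-valued example on a tree with an explicit description, comparable to those of the colorings in \cite{HL,HHL}?
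\item We forbid infinitely many patterns. If a shift of finite type on a free group carries an invariant finitely dependent process, must it also carry an ffiid process?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm. Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.} 9 (1999), 29--66.

\bibitem{BS} J.~van den Berg and J.~E.~Steif. On the existence and nonexistence of finitary codings for a class of random fields. \emph{Ann. Probab.} 27 (1999), 1501--1522.

\bibitem{BGM} R.~M.~Burton, M.~Goulet and R.~Meester. On 1-dependent processes and $k$-block factors. \emph{Ann. Probab.} 21 (1993), 2157--2168.

\bibitem{D} R.~L.~Dobrushin. Estimates of semi-invariants for the Ising model at low temperatures. In \emph{Topics in Statistical and Theoretical Physics}, Amer. Math. Soc., 1996, 59--81.

\bibitem{Ha} O.~H\"aggstr\"om. Infinite clusters in dependent automorphism invariant percolation on trees. \emph{Ann. Probab.} 25 (1997), 1423--1436.

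\bibitem{H} A.~E.~Holroyd. One-dependent coloring by finitary factors. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 753--765.

\bibitem{HHL} A.~E.~Holroyd, T.~Hutchcroft and A.~Levy. Mallows permutations and finite dependence. \emph{Ann. Probab.} 48 (2020), 343--379. arXiv:1706.09526.

\bibitem{HL} A.~E.~Holroyd and T.~M.~Liggett. Finitely dependent coloring. \emph{Forum Math. Pi} 4 (2016), e9.

\bibitem{K} H.~Kesten. Full Banach mean values on countable groups. \emph{Math. Scand.} 7 (1959), 146--156.

\bibitem{L} R.~Lyons. Factors of IID on trees. \emph{Combin. Probab. Comput.} 26 (2017), 285--300.

\bibitem{LN} R.~Lyons and F.~Nazarov. Perfect matchings as IID factors on non-amenable groups. \emph{European J. Combin.} 32 (2011), 1115--1125.

\bibitem{M} P.~Mester. A factor of i.i.d.\ with uniform marginals and infinite clusters spanned by equal labels. arXiv:1111.3067.

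\bibitem{RS} G.~Ray and Y.~Spinka. Characterizations of amenability through stochastic domination and finitary codings. arXiv:2304.13784.

\bibitem{SS} A.~D.~Scott and A.~D.~Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118 (2005), 1151--1261.

\bibitem{Sh} J.~B.~Shearer. On a problem of Spencer. \emph{Combinatorica} 5 (1985), 241--245.

\bibitem{Sm} M.~Smorodinsky. Finitary isomorphism of $m$-dependent processes. In \emph{Symbolic Dynamics and its Applications}, Contemp. Math. 135, Amer. Math. Soc., 1992, 373--376.

\bibitem{Sp} Y.~Spinka. Finitely dependent processes are finitary. \emph{Ann. Probab.} 48 (2020), 2088--2117.

\bibitem{T} \'A.~Tim\'ar. Finitely dependent random colorings of bounded degree graphs. arXiv:2402.17068.

\end{thebibliography}

\end{document}
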